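\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\fo{{\mathfrak o}}
\def\fh{{\mathfrak h}}
\def\fd{{\mathfrak d}}
\def\bF{{\mathbf F}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\ep{\varepsilon}
\def\si{\sigma}

\begin{document}
\title[The master theorem and its converse]{The mod-$p^k$ behaviour of
recursive sequences: a sharp master theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

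\begin{abstract}
A theorem of Krattenthaler and M\"uller expresses the solutions of certain
equations of quadratic type, modulo powers of~$3$, as polynomials in
$\prod_j(1+z^{3^j})$. We extend it to all odd primes and all non-zero
discriminants, remove its uniqueness hypothesis, and find the least possible
degree for every modulus. We then prove a converse, for every prime and for
arbitrary infinite matrix products as basic series. If a D-finite series is
a polynomial in the entries of such a product modulo all powers of~$p$, then
it is algebraic over the ring of series which are rational modulo all powers
of~$p$. In particular, no such product accounts for the Ap\'ery numbers.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KM3}, Krattenthaler and M\"uller deduce congruences modulo powers
of~$3$ for Catalan numbers, Motzkin numbers, free subgroup numbers of
$PSL_2(\Z)$, and many other sequences from one ``master theorem''
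\cite[Theorem~17]{KM3}. It concerns series $F\in\Z[[z]]$ which satisfy
\begin{equation}\label{eq:main}
P(z,F)+p\,\mathcal Q(z;F,F',\dots,F^{(s)})=0,
\end{equation}
where $P$ and $\mathcal Q$ are polynomials with integer coefficients, $p=3$,
and $P(z,y)=c_2y^2+c_1y+c_0$. Modulo~$3$, the coefficient $c_2$ and the
discriminant must have the forms $z^{e_1}(1+\ep z^\gamma)^{e_2}$ and
$z^{2f_1}(1+\ep z^\gamma)^{2f_2+1}$, with $\ep=\pm1$. Moreover, the solution
must be unique modulo~$3^{3^\alpha}$. The conclusion is that, for this
modulus, $F$ is a polynomial of degree at most $2\cdot3^\alpha-1$ in
$\Psi(\ep z^\gamma)$, where
$$
\Psi(z)=\prod_{j\ge0}(1+z^{3^j}),
$$
the coefficients being Laurent polynomials in $z$ and $1+\ep z^\gamma$.
Of the sequences considered in \cite{KM3}, only the Ap\'ery numbers escape.
The present paper addresses two questions: what is the true degree, and how
far can a theorem of this kind reach?

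The first question is answered by Theorem~\ref{thm:degree}, for all odd
primes~$p$ and for equations \eqref{eq:main} of any degree. In the quadratic
case (Corollary~\ref{cor:quad}), neither uniqueness nor a special form of
$c_2$ or of the discriminant is needed. The {\it exact\/} degree modulo~$p^k$
is
\begin{equation}\label{eq:deg}
2j-1,\quad\text{where $j$ is least with}\quad
j+v_p\big(1\cdot3\cdot5\cdots(2j-1)\big)\ge k.
\end{equation}
For the modulus $3^{3^\alpha}$, this is $4\cdot3^{\alpha-1}-1$.

The second question takes up the larger part of the paper. By a
{\it Cantor-like product\/} we mean a matrix
\begin{equation}\label{eq:Y}
Y(z)=M(z)\,M(z^q)\,M(z^{q^2})\cdots,
\end{equation}
where $q$ is a power of~$p$, and $M$ is an $n\times n$ matrix over
$\Q(z)\cap\Z[[z]]$ with $M(0)=I$. The series $\Psi(\ep z^\gamma)$ arise for
$n=1$. Triangular matrices produce $\sum_jz^{p^j}$, the basic series of
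\cite{KKM,KMp}, as well as iterated sums of this kind. Finitely many products
can always be combined into one. We call $F$ {\it expressible by}~$Y$ if, for
every~$k$, it is congruent modulo~$p^k$ to a polynomial in the entries of~$Y$
with rational functions as coefficients. Here and below, rational functions
in congruences are quotients of integer polynomials with denominator non-zero
modulo~$p$. Degrees and denominators may depend on~$k$ in any way.

Let $\cO$ be the ring of series which are rational modulo every power of~$p$.
Our main result, Theorem~\ref{thm:converse}, says that a D-finite series
(a solution of a linear differential equation with polynomial coefficients)
which is expressible by {\it any} Cantor-like product is algebraic
over~$\cO$. For odd~$p$ it describes these series exactly. For instance,
a D-finite series is expressible by $\Psi(z)$ if, and only if, it equals
$b_0+b_1\sqrt{1+z}$ with $b_0,b_1\in\cO$. In this sense the quadratic
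hypothesis of the master theorem is necessary. It also follows that no
Cantor-like product, for any prime, covers the Ap\'ery numbers. We do not
prove a converse for arbitrary non-linear differential equations, nor for
Mahler series which do not come from a product \eqref{eq:Y}.

The closest earlier work is \cite{KKM,KM3,KMp}. Rowland and Yassawi \cite{RY}
treat diagonals of rational functions by automata, one modulus at a time.
Galois groups of D-finite series modulo a prime are studied in
\cite{CFV,CFVZ}. Theorem~\ref{thm:converse} is a $p$-adic counterpart of
B\'ezivin's theorem \cite{Bez} that a D-finite Mahler series is rational, and
its proof uses the strengthening of that theorem by Adamczewski, Dreyfus and
Hardouin \cite{ADH}. The difficulty is that an expressible series is merely a
$p$-adic limit of Mahler series.

\medskip
The paper is organised as follows. Section~\ref{sec:Gal} attaches a $p$-adic
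Lie group to~$Y$. Section~\ref{sec:gen} contains the sharp master theorem.
Section~\ref{sec:ind} provides an independence property of Mahler series.
In Section~\ref{sec:sec} we show that a suitable limit of sections of a
D-finite series has rapidly converging coefficients and still satisfies a
differential equation. These tools are combined in Section~\ref{sec:conv} to
prove the converse, which is applied to the Ap\'ery numbers in
Section~\ref{sec:Apery}.

\section{The Galois group of a Cantor-like product}\label{sec:Gal}

Let $E$ be a finite extension of $\Q_p$, with ring of integers $\fo$ and prime
element~$\pi$. In statements about integer series, we take $E=\Q_p$. We work
in the complete discrete valuation ring
$$
\cA=\Big\{\sum_{i\in\Z}f_iz^i:\ f_i\in\fo,\ f_i\to0\text{ as }i\to-\infty\Big\}.
$$
A bar denotes reduction modulo~$\pi$. All limits and closures are $p$-adic.
The field $\cA[1/p]$ contains $K=E(z)$. We let $\cO$ be the closure of
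$K\cap\cA$, and $\cE=\cO[1/p]$. The letter $D$ always denotes a polynomial in
$z\Z_p[z]$ with $\bar D\ne0$. The closure $R_D$ of $\fo[z,1/D]$ depends only
on the irreducible factors of~$\bar D$. We write
$$
(\si f)(z)=f(z^q),\qquad \theta=z\,\frac{d}{dz}.
$$
The field of constants of $\cA[1/p]$ is $E$, both for $\si$ and for~$\theta$.
The product \eqref{eq:Y} satisfies $Y=M\,\si Y$.

The following lemma is an instance of Katz's correspondence
\cite[Prop.~4.1.1]{Ka73}.

\begin{lemma}\label{lem:Gal}
Let $E$ be unramified with residue field $\F_q$. Let $R$ be $\cO$, or a ring
$R_D$ such that $M\in GL_n(R)$. There is a closed subgroup $H$ of $GL_n(\fo)$,
acting continuously by $R$-algebra automorphisms on a closed subring $S$
of~$\cA$, such that:
\begin{enumerate}
\item $Y\in GL_n(S)$, and $h(Y)=Yh$ for $h\in H$;
\item $S\cap p\cA=pS$, and $\si$ and $\theta$ preserve $S$ and commute
with~$H$;
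\item for each open normal subgroup $H_0$, the ring $S^{H_0}$ is a finite
\'etale Galois extension of $R$ with group $H/H_0$, and
$(S/p^kS)^{H_0}=S^{H_0}/p^kS^{H_0}$. The union of these rings is dense in~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\cA$ be the completed maximal unramified extension of~$\cA$.
Consider the union of its finite \'etale $R$-subalgebras. Let $\tilde S$ be
the closure of this union, and $G$ its Galois group over~$R$. The derivation
$\theta$, and $\si$ as a lift of the $q$-th power map, extend uniquely to these
rings. Hence they commute with~$G$. The fixed ring of $\si$ is~$\fo$.

Modulo~$p$, the equation $\si Y=M^{-1}Y$ is a finite \'etale system for the
entries of~$\bar Y$. So $\bar Y\in GL_n(\tilde S/p)$. If $Y=Y_k(I+p^kX)$ with
$Y_k\in GL_n(\tilde S)$ and $k\ge1$, then
$$
I+p^k(X-\si X)\equiv Y_k^{-1}M\,\si Y_k\pmod{p^{k+1}}.
$$
The entries of $\bar X$ thus satisfy equations $x-x^q=b$ with
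$b\in\tilde S/p$, and therefore lie in $\tilde S/p$. By induction,
$Y\in GL_n(\tilde S)$.

For $g\in G$, the matrix $Y^{-1}g(Y)$ is fixed by~$\si$. This defines a
continuous homomorphism $G\to GL_n(\fo)$. Let $H$ be its image, and $S$ the
ring of invariants of its kernel. The Galois group of $\tilde\cA$ over $\cA$
fixes~$Y$, hence it fixes~$S$. So $S\subset\cA$. The remaining assertions are
Galois theory.
\end{proof}

For a larger field $E$, we tensor $S$ with the new ring of integers.
Properties (1)--(3) are preserved.

Let $H(1)=\{h\in H:h\equiv I\bmod p\}$, the stabiliser of~$\bar Y$. The field
of fractions of $S^{H(1)}/p$ is $\F_q(z,\bar Y)$. For $E=\Q_p$, we let
$\cO_Y\subset\cA$ be the unramified extension of $\cO$ with residue field
$\F_p(z,\bar Y)$. Lifting the minimal polynomial of a generator of this field,
we see that $\cO_Y=\cO[w]$ for an algebraic series~$w$.

\section{A general theorem on functional--differential equations}
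\label{sec:gen}

We begin with the qualitative statement, which holds for all primes and is a
form of Hensel's lemma.

\begin{proposition}\label{prop:Hensel}
{\em(1)} Every element of $\cO_Y$ is expressible by~$Y$.

{\em(2)} Let $F\in\Z[[z]]$ satisfy \eqref{eq:main}, with
$\partial_yP(z,F)\not\equiv0\pmod p$. If $\bar F\in\F_p(z,\bar Y)$, then
$F\in\cO_Y$.
\end{proposition}

\begin{proof}
(1) Let $\varphi\in\cO[t]$ be the minimal polynomial of~$w$. In
$\cO[t]/(\varphi^k)$, the element $\varphi(t)$ is nilpotent and $\varphi'(t)$
is a unit. So $\varphi$ has a root $T(t)\equiv t\pmod\varphi$ in this ring.
Choose $w_0\in\cO[Y]$ with $\bar w_0=\bar w$. Then $T(w_0)$ is a root of
$\varphi$ modulo~$p^k$ which lifts~$\bar w$. Hence $T(w_0)\equiv w\pmod{p^k}$.

(2) Suppose that $F=F_k+p^kX$ with $F_k\in\cO_Y$ and $k\ge1$. By
\eqref{eq:main},
$$
P(z,F_k)+p\,\mathcal Q(z;F_k,F_k',\dots)+p^k\,\partial_yP(z,F_k)\,X\equiv0
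\pmod{p^{k+1}}.
$$
Since $\partial_yP(z,F_k)$ is a unit of $\cO_Y$, we get $\bar X\in\cO_Y/p$.
The claim follows by induction.
\end{proof}

\begin{remark}
A suitable $Y$ exists whenever the field $\F_p(z,\bar F)$ is unramified at
$z=0$. Indeed, let the column $\mathbf w$ be a basis of the integral closure
of $\F_p[z]_{(z)}$ in this field, and let $\F_q$ contain all residue fields
above~$0$. Then $\si\mathbf w\equiv\mathbf w$ modulo $z$ in this ring, so that
$\mathbf w=\bar M\si\mathbf w$ with $\bar M(0)=I$. Lifting $\bar M$, we obtain
$\mathbf w=\bar Y\mathbf w(0)$. The condition is automatic for quadratic
equations, also when $p=2$, because $\bar F\in\F_p[[z]]$.
\end{remark}

For the rest of this section, $p$ is odd and $q=p$. Let $A\in\Z[z]$ with
$A(0)=1$, and put
$$
\Psi_A(z)=\prod_{j\ge0}A(z^{p^j}),\qquad w=A^{-1/(p-1)}\in1+z\Z_p[[z]].
$$
Then $\bar\Psi_A=\bar w$. Let $m$ be the least positive integer such that
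$\Psi_A^m$ is rational modulo~$p$. Let $e$ be the largest integer such that
$\Psi_A^m$ is rational modulo~$p^e$. We assume that $e$ is finite. By
Corollary~\ref{cor:ind} below, this only excludes rational~$\Psi_A$.

\begin{theorem}\label{thm:degree}
Let $F\in\Z[[z]]$ satisfy \eqref{eq:main}. Suppose that $\bar P$, as a
polynomial in~$y$, has leading coefficient $c$ and discriminant $\fd\ne0$, and
that $\bar F\in\F_p(z,\bar\Psi_A)$. Let $D\in z\Z[z]$ be a lift of
$z\bar Ac\,\fd$. Then
$$
F=\sum_{r=0}^{m-1}b_rw^r\quad\text{with }b_r\in R_D.
$$
Given $k\ge1$ and $1\le r<m$, let $j_r$ be the least $j\ge0$ such that
\begin{equation}\label{eq:jr}
v_p(b_r)+\sum_{i=0}^{j-1}\big(e+v_p(r+mi)\big)\ge k.
\end{equation}
Let $d$ be the largest among $0$ and the numbers $r+m(j_r-1)$. Then,
modulo~$p^k$, the series $F$ is a polynomial in $\Psi_A$ of degree at most $d$
with coefficients in $\Z[z,1/D]$. If $d>0$, then no smaller degree is
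possible, even with arbitrary rational functions as coefficients.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:Gal} with $R=R_D$. A power $\Psi_A^i$ is rational
modulo~$p^k$ if, and only if, $h^i\equiv1\pmod{p^k}$ for all $h\in H$.
Consequently,
$$
H=\mu_m\times(1+p^e\Z_p),
$$
where $\mu_m$ is the group of $m$-th roots of unity. Put $u=1+p^e$. By
Hensel's lemma, $w$ is a unit of $S^{H(1)}$, and $\zeta\in\mu_m$ maps it
to~$\zeta w$. Hence $S^{H(1)}=\bigoplus_{r<m}R_Dw^r$. Modulo~$p$, this ring is
the integral closure of $\F_p[z,1/\bar D]$ in $\F_p(z,\bar\Psi_A)$. By the
choice of~$D$, it contains~$\bar F$, and $\partial_y\bar P(z,\bar F)$ is a unit
in it. The proof of Proposition~\ref{prop:Hensel}(2) now gives
$F\in S^{H(1)}$.

\medskip
{\sc Lower bound.}
Let $F\equiv\sum_ia_i\Psi_A^i\pmod{p^k}$ with rational~$a_i$. After enlarging
$D$, we may assume that $a_i\in R_D$. Projection to an eigenspace of $\mu_m$
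gives, for some~$j$,
$$
b_rw^r\equiv\sum_{i<j}a_{r+mi}\Psi_A^{r+mi}\pmod{p^k}.
$$
Let $[u]$ be the automorphism given by $u\in H$. The operator
$\prod_{i<j}([u]-u^{r+mi})$ annihilates the right-hand side, and it multiplies
the left-hand side by $\prod_{i<j}(1-u^{r+mi})$. Since
$v_p(1-u^a)=e+v_p(a)$, we obtain \eqref{eq:jr}. Thus $j\ge j_r$.

\medskip
{\sc Upper bound.}
Fix $r\ge1$, and put $Q=u^m$ and
$$
B_l(t)=\prod_{i<l}\frac{t-Q^i}{Q^l-Q^i}.
$$
For integers $\nu\ge0$, the value $B_l(Q^\nu)$ is a Gau{\ss}ian binomial
coefficient. By continuity, $B_l$ maps $1+p^e\Z_p$ into~$\Z_p$. We use the
classical expansion
$$
t^\nu=\sum_{l\ge0}B_l(Q^\nu)\prod_{i<l}(t-Q^i)
$$
(see \cite{Con} for its $p$-adic use) at $t=u^{-r}$. By \eqref{eq:jr}, the
terms with $l\ge j_r$ vanish modulo~$p^k$ after multiplication by~$b_r$. Each
term is symmetric in $t$ and~$Q^\nu$. Therefore the polynomial
$$
T_r(t)=\sum_{l<j_r}B_l(u^{-r})\prod_{i<l}(t-Q^i)\in\Z_p[t]
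$$
satisfies $b_rx^rT_r(x^m)\equiv b_r\pmod{p^k}$ for $x=u^\nu$, and so for all
$x\in1+p^e\Z_p$. Define
$$
\Pi(t)=b_0+\sum_{r=1}^{m-1}b_rw^r\,(t/\Psi_A)^r\,T_r\big((t/\Psi_A)^m\big)\in S[t].
$$
This polynomial has degree at most~$d$, and
$\Pi(h(\Psi_A))\equiv h(F)\pmod{p^k}$ for all $h\in H$. Equivalently,
$\Pi^h(\Psi_A)\equiv F$ for all~$h$, where $\Pi^h$ is obtained by applying $h$
to the coefficients.

Modulo~$p^k$, these coefficients lie in some ring $S^{H_0}$. Being finite
\'etale over~$R_D$, this ring contains an element $\tau$ of trace~$1$. The
polynomial $\sum_{h\in H/H_0}h(\tau)\,\Pi^h$ has its coefficients in
$R_D/p^k$, and its value at $\Psi_A$ is~$F$.
\end{proof}

\begin{corollary}\label{cor:quad}
Let $F\in\Z[[z]]$ satisfy \eqref{eq:main} with $P=c_2y^2+c_1y+c_0$, and put
$\fd=c_1^2-4c_0c_2$. Let $\Delta(z)=\Delta_0(z^\gamma)$, where
$\Delta_0\in\Z[z]$, $\Delta_0(0)=1$, and $\bar\Delta_0$ has a simple root.
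Suppose that $\bar\fd/\bar\Delta$ is a non-zero square in $\F_p(z)$. Then,
modulo~$p^k$, the series $F$ is a polynomial in
$\prod_j\Delta(z^{p^j})^{(p-1)/2}$ with coefficients in
$\Z[z,1/(zc_2\fd\Delta)]$, and the least possible degree is given by
\eqref{eq:deg}.
\end{corollary}

\begin{proof}
Put $A=\Delta^{(p-1)/2}$. We claim that $m=2$ and $e=1$. A power series is
rational modulo~$p^k$ exactly when its coefficients are ultimately periodic.
So we may assume that $\gamma=1$ in proving the claim. Let
$1+p\beta=\Delta^p/\si\Delta$. Then
$$
\Delta\Psi_A^2=\prod_{j\ge0}(1+p\,\si^j\beta)=1+pX,
\quad\text{where }\bar X-\bar X^p=\bar\beta.
$$
As $\bar\Delta$ is not a square, we have $m=2$. Suppose that $\bar X$ is
rational. At a simple root of $\bar\Delta$, the pole of $\bar\beta$ has order
at most~$p$. So that of $\bar X$ has order at most~$1$. On the other hand,
$$
\bar X'=\bar\beta'=\bar\Delta'/\bar\Delta-z^{p-1}(\bar\Delta'/\bar\Delta)^p
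$$
has a pole of order $p\ge3$ there. This is impossible, whence $e=1$.

From $(2c_2F+c_1)^2\equiv\fd\pmod p$ we see that $\bar c_2\ne0$ and that
$\bar F$ generates $\F_p(z,\bar\Psi_A)$. Thus Theorem~\ref{thm:degree}
applies, with $v_p(b_1)=0$.
\end{proof}

\begin{remark}
(1) This covers all discriminants with $\bar\fd\ne0$. If $\bar\fd$ is a
square, then $F\in\cO$ by Proposition~\ref{prop:Hensel}. Otherwise, one takes
for $\bar\Delta$ the square-free part of~$\bar\fd$. Its constant term can be
taken to be~$1$, since $\bar\fd$ is a square in $\F_p[[z]]$.

\smallskip
(2) The situation of \cite[Theorem~17]{KM3} is $p=3$, $\Delta_0=1+\ep z$. For
$j=2\cdot3^{\alpha-1}$, Legendre's formula shows that the left-hand side of
the inequality in \eqref{eq:deg} equals~$3^\alpha$. So the degree
modulo~$3^{3^\alpha}$ is $4\cdot3^{\alpha-1}-1$. In particular, degree~$3$
suffices modulo~$27$, where \cite{KM3} has degree~$5$. For example, if
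$x\equiv1\pmod3$, then $\frac12(3x-x^3)-1=-\frac12(x-1)^2(x+2)$ is divisible
by~$27$. The choice $x=\sqrt{1-4z}\,\Psi(-z)$ yields
$$
\sum_{n\ge0}\binom{2n}nz^n\equiv15\,\Psi(-z)+13\,(1-4z)\,\Psi^3(-z)\pmod{27}.
$$
This gain cannot come from division by a minimal polynomial of $\Psi$, which
has degree~$6$ for this modulus \cite[Prop.~14]{KM3}.
\end{remark}

\section{Independence of Mahler series and overconvergent series}
\label{sec:ind}

From now on, $p$ and $q$ are arbitrary again. Given $D$, of degree~$\delta$,
put
$$
\cF_t=\{P/D^t:\ P\in\fo[z],\ \deg P\le t(\delta+1)\}.
$$
These modules increase with $t$ and exhaust $\fo[z,1/D]$. They satisfy
$\cF_s\cF_t\subset\cF_{s+t}$, $\theta\cF_t\subset\cF_{t+1}$, and
$\cF_t\cap\pi\cA=\pi\cF_t$. For integers $C\ge1$ and $c\ge0$, let
$$
\cB(C,c)=\Big\{\sum_{k\ge0}\pi^kx_k:\ x_k\in\cF_{Ck+c}\Big\}
=\bigcap_{k\ge0}\big(\cF_{Ck+c}+\pi^{k+1}\cA\big).
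$$
This is a compact $\fo$-module, and $\cB(C,c)\,\cB(C,c')\subset\cB(C,c+c')$.

The union of these modules over all $C$, $c$ and $D$ is the ring
$\cO^\dagger$ of {\it overconvergent\/} series. It is the union of the weak
completions of the rings $\fo[z,1/D]$ in the sense of \cite{MW}. We use its
standard properties. It is a henselian discrete valuation ring with
completion~$\cO$, and it is stable under $\si$ and~$\theta$. Hence
$K^\dagger=\cO^\dagger[1/p]$ is algebraically closed in~$\cE$. For
$x\in\cO^\dagger$, both $\log(1+\pi x)$ and $\exp(p^2x)$ lie in~$K^\dagger$.

\begin{lemma}\label{lem:rat}
Let $\mathbf v=(v_i)$ be a row over $\cO$ with $\bar{\mathbf v}\ne0$. Suppose
that $u\pi^c\,\si\mathbf v=\mathbf vB$, where $u$ is a unit of~$\cA$, $c\ge0$,
and $B$ is a matrix over $\fo[z]$. If $c=0$, or if all $v_i$ lie in
$\cO^\dagger$, then $\mathbf v$ is proportional to a row over~$K$.
\end{lemma}

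\begin{proof}
Let $X_k(J)$ be the $\fo$-submodule of $\cA/\pi^k\cA$ spanned by the
$z^av_i$ with $0\le a<J$, and let $\lambda_k(J)$ be its length. Some $v_i$ is
a unit, so $\lambda_k(J)\ge kJ$. Put
$$
\eta_k=\sup_J\big(\lambda_k(J)-kJ\big).
$$
Writing the $v_i$ modulo~$\pi^k$ over a common denominator, we see that
$\eta_k$ is finite, and that $\eta_k=O(k^2)$ in the overconvergent case.

Modulo~$\pi^k$, the $z^a\si v_i$ with $0\le a<qJ$ span the module
$\bigoplus_{r<q}z^r\si X_k(J)$, of length $q\lambda_k(J)$. Let $b$ bound the
degrees of the entries of~$B$. Multiplication by $u\pi^c$ embeds this module
in the kernel of the surjection $X_{k+c}(qJ+b)\to X_c(qJ+b)$. Hence
$q\lambda_k(J)\le\eta_{k+c}+k(qJ+b)$, that is,
$$
q\,\eta_k\le\eta_{k+c}+bk.
$$
In both cases of the lemma, $q^{-i}\eta_{k+ic}\to0$ as $i\to\infty$. So
iteration gives
$$\eta_k\le b\sum_{i\ge0}(k+ic)q^{-i-1}\le b(k+c).$$

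As $k\to\infty$, the quotient $\lambda_k(J)/k$ tends to the dimension of the
$E$-span of the $z^av_i$ with $0\le a<J$. This dimension is therefore at most
$J+b$. If two of the $v_i$ were independent over~$K$, it would be at
least~$2J$.
\end{proof}

Let $\cM$ be the set of {\it Mahler series}, that is, of all
$x\in K\cdot\fo[[z]]$ such that $x,\si x,\si^2x,\dots$ span a space of finite
dimension over~$K$. This is a $K$-algebra. It is stable under~$\theta$, because
$\theta\si=q\si\theta$, and it contains
$K[Y^{\pm1}]:=K[Y,1/\det Y]$. By \cite[Theorem~1.2]{ADH}, applied after
embedding $E$ in~$\mathbb C$, {\it an element of $\cM$ which is differentially
algebraic over $K$ belongs to~$K$.}

\begin{corollary}\label{cor:ind}
{\em(1)} An element of $\cM$ which is differentially algebraic over
$K^\dagger$ belongs to~$K$.

{\em(2)} We have $K(Y)\cap\cE=K$. An element of $K[Y^{\pm1}]$ which is
algebraic over $\cE$ belongs to~$K$.
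\end{corollary}

\begin{proof}
By the theorem just quoted, it suffices to show that, over~$K$, the algebra
$\cM$ is linearly disjoint from $K^\dagger$, and $K[Y]$ is linearly disjoint
from~$\cE$.

For (1), let the column $\mathbf x$ be a basis of a finite-dimensional
$\si$-stable $K$-subspace of~$\cM$. The entries of $\si\mathbf x$ are again
independent over~$K$, as one sees by separating exponents modulo~$q$. So
$\mathbf x=B\,\si\mathbf x$ with $B$ invertible over~$K$. Let $\mathcal N$ be
the space of rows $\mathbf c$ over $K^\dagger$ with $\mathbf c\,\mathbf x=0$,
and let $s$ be its dimension. The map
$\mathbf c\mapsto\si(\mathbf c)B^{-1}$ sends a basis of $\mathcal N$ to a basis
of~$\mathcal N$. Thus, if $\mathbf v$ is the Pl\"ucker vector of~$\mathcal N$,
then $\si\mathbf v$ is proportional to $\mathbf v\bigwedge^sB$. After scaling
$\mathbf v$ and clearing denominators, Lemma~\ref{lem:rat} applies. It shows
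that $\mathcal N$ is spanned by rows over~$K$, as required.

For (2), let $\mathbf x$ consist of all monomials of degree at most $t$ in the
entries of~$Y$, and consider relations over~$\cE$. Now $B$ can be taken
invertible over $K\cap\cA$, since $M$ is. So Lemma~\ref{lem:rat} applies with
$c=0$.
\end{proof}

\section{Sections of D-finite series}\label{sec:sec}

For $0\le r<q^n$, we define the {\it section of depth}~$n$ by
$$
\Lambda_{r,n}\sum_if_iz^i=\sum_if_{r+q^ni}\,z^i.
$$
It is a composite of $n$ operators $\Lambda_r:=\Lambda_{r,1}$, and
$\Lambda_r(x\,\si y)=y\,\Lambda_rx$. An element of $\cA[1/p]$ is called
D-finite if it satisfies a non-trivial homogeneous linear differential
equation over~$K$.

The next proposition is the heart of the converse. Its first step is the
contraction property of sections, which goes back to Dwork \cite{Dw}. Its
second step selects, by averaging, sections whose recurrences have bounded
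$p$-adic complexity.

\begin{proposition}\label{prop:limit}
Let $Z\in GL_d(\cA)$ satisfy $Z=N\,\si Z$ with $N\in GL_d(\cO^\dagger)$. Let
$\mathbf f$ be a row over $\cO$ such that the entries of $\bF=\mathbf fZ$ are
D-finite. Then some sequence of sections of\/ $\bF$ converges to a row
$\bG=\mathbf gZ$ such that $\mathbf g$ has entries in $\cO^\dagger$, and the
entries of\/ $\bG$ satisfy a non-trivial linear differential equation
over~$K^\dagger$.
\end{proposition}

\begin{proof}
Choose $D$, $C$ and $c_0$ such that $N$ and $N^{-1}$ have entries in
$\cB(C,c_0)$.

\medskip
{\sc Step 1: compactness.}
Write $D^q=\si D-pD_1$. For $P/D^{qs}\in\cF_{qs}$, the binomial series gives
$$
\Lambda_r\frac P{D^{qs}}
=\sum_{i\ge0}\binom{s+i-1}ip^i\,\frac{\Lambda_r(PD_1^i)}{D^{s+i}}\in\cB(1,s).
$$
It follows that $\Lambda_r\cB(C,c)\subset\cB(C,\lceil c/q\rceil)$.

We have $\Lambda_r(\mathbf fZ)=T_r(\mathbf f)Z$, where
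$T_r(\mathbf f)=\Lambda_r(\mathbf fN)$. Fix~$k$. Modulo~$\pi^k$, the row
$\mathbf f$ is a row of Laurent polynomials divided by $1-z^{\omega q^a}$, for
some $a\ge0$ and some $\omega$ prime to~$p$. After any $a$ of the operators
$T_r$, it takes the form $\mathbf u/(1-z^\omega)$, where the entries of
$\mathbf u$ lie in $\sum_{i=0}^\omega z^i\cB(C,c)$ for some~$c$. Now
$$
T_r\Big(\frac{\mathbf u}{1-z^\omega}\Big)
=\frac{\Lambda_r\big((1+z^\omega+\dots+z^{(q-1)\omega})\,\mathbf uN\big)}
{1-z^\omega}.
$$
Since $z^i\in\cF_q$ for $0\le i<q$, this has the same form, with $c$ replaced
by $\lceil(c+c_0)/q\rceil+1$. Under iteration, $c$ becomes and remains at most
$c_0+3$. Hence every sufficiently deep section of $\bF$ equals $\mathbf gZ$
with
\begin{equation}\label{eq:form}
\mathbf g\equiv\frac{\mathbf P}{D^t(1-z^\omega)}\pmod{\pi^k},\quad
t=Ck+c_0+3,\quad\deg\mathbf P\le\omega+t(\delta+1).
\end{equation}
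Here $\omega$ depends on~$k$. For each $k$, this leaves finitely many
possibilities modulo~$\pi^k$. So every sequence of sections whose depths tend
to infinity has a convergent subsequence. Its limit satisfies \eqref{eq:form}
for all~$k$. The form \eqref{eq:form} persists if $D$ is replaced by a
multiple.

\medskip
{\sc Step 2: choice of the sections.}
The entries of $\bF=\sum_x\bF_xz^x$ have a common annihilating operator. So
there are polynomials $\gamma_0,\dots,\gamma_\rho$, with $\gamma_\rho\ne0$,
such that $\sum_{i=0}^\rho\gamma_i(x)\bF_{x+i}=0$ for all $x\in\Z$. After
multiplication by $\prod_{a=0}^{\rho q^n}\gamma_\rho(x+a)$, each of the
$\rho+1$ sequences $\bF_{x+jq^n}$, $0\le j\le\rho$, is a combination of
$\bF_x,\dots,\bF_{x+\rho-1}$ with polynomial coefficients of degree $O(q^n)$.
By Cramer's rule, there are $Q_{n,j}\in E[x]$ of degree $O(q^n)$, not all zero,
such that
$$
\sum_{j=0}^\rho Q_{n,j}(x)\,\bF_{x+jq^n}=0\quad\text{for all }x\in\Z.
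$$
The non-zero $Q_{n,j}$ have $O(q^n)$ roots in all. The $q^n/p$ discs
$|x-r|\le pq^{-n}$ with $0\le r<q^n/p$ are disjoint. Hence one of them, with
centre $r_n$ say, contains at most $C'$ roots, counted with multiplicity, where
$C'$ is independent of~$n$.

Put $P_{n,j}(x)=Q_{n,j}(r_n+q^nx)$. Scale these polynomials by a common factor
so that they lie in $\fo[x]$ and do not all vanish modulo~$\pi$. Each is the
product of a polynomial of degree at most $C'$ and of factors $1-x/\beta$ with
$|\beta|>p$. Therefore its coefficient of $x^i$ is divisible by $p^{i-C'}$ for
$i\ge C'$. Moreover,
$$
\sum_{j=0}^\rho P_{n,j}(\theta)\,z^{-j}\,\Lambda_{r_n,n}\bF=0.
$$
Pass to a subsequence along which $\Lambda_{r_n,n}\bF$ tends to a limit
$\bG=\mathbf gZ$ and all coefficients of the $P_{n,j}$ converge. By the
divisibility just noted, they converge uniformly. We multiply by $z^\rho$ and
use $\theta z^{-j}=z^{-j}(\theta-j)$, to obtain
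\begin{equation}\label{eq:inf}
\sum_{i\ge0}a_i(z)\,\theta^i\bG=0.
\end{equation}
The $a_i\in\fo[z]$ have degree at most~$\rho$, they do not all vanish
modulo~$\pi$, and $p^{i-C'}$ divides $a_i$ for $i\ge C'$.

\medskip
{\sc Step 3: reduction to finite order.}
Let $s$ be the largest index with $\bar a_s\ne0$. Replace $D$ by a multiple so
that $a_s$ is invertible in $\fo[z,1/D]$. For a large integer~$\kappa$,
Equation~\eqref{eq:inf} then reads
$$
\theta^s\bG=\sum_{l\ne s}b_l\,\theta^l\bG,\qquad
b_l\in\pi^{\ep_l}\cF_\kappa,\quad
\ep_l=\max\big(0,\lceil(l-s)/\kappa\rceil\big).
$$
To a term $\pi^ax\,\theta^i\bG$ with $x\in\cF_t$ we give the weight
$t+\kappa i-2\kappa^2a$. If $i\ge s$, we rewrite it by means of
$$
\theta^i\bG=\sum_{l\ne s}\sum_{\nu=0}^{i-s}\binom{i-s}\nu(\theta^\nu b_l)\,
\theta^{i-s-\nu+l}\bG.
$$
The weight changes by
$\kappa+\nu+\kappa(l-s-\nu)-2\kappa^2\ep_l\le0$. In each new term, either $a$
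has increased, or $a$ is unchanged and $i$ has decreased. So the rewriting
terminates modulo every power of~$\pi$. Starting from $\theta^s\bG$ and using
the compactness of $\cB(2\kappa^2,\kappa s)$, we arrive at
\begin{equation}\label{eq:fin}
\theta^s\bG=\sum_{i<s}e_i\,\theta^i\bG,\qquad e_i\in\cB(2\kappa^2,\kappa s).
\end{equation}
This is the required differential equation.

\medskip
{\sc Step 4: removal of the extra poles.}
It remains to dispose of the factor $1-z^\omega$ in \eqref{eq:form}. The
matrix $\Omega=(\theta Z)Z^{-1}$ satisfies
$\Omega=(\theta N)N^{-1}+qN\si(\Omega)N^{-1}$. By iteration, its entries lie
in~$R_D$. So \eqref{eq:fin} gives
\begin{equation}\label{eq:g}
\theta^s\mathbf g=\sum_{i<s}(\theta^i\mathbf g)B_i
\end{equation}
with matrices $B_i$ over~$R_D$.

Let $U_D=\prod(z-\zeta)$, where $\zeta$ runs through the roots of unity of
order prime to $p$ which reduce to roots of~$\bar D$. Fix~$k$, and factor
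$1-z^\omega=UU_0$ over $\Z_p$, where $U_0$ divides $U_D$ and $\bar U$ is prime
to~$\bar D$. Insert \eqref{eq:form} in \eqref{eq:g} and multiply by $U^{s+1}$.
In the ring $R_D/(U,\pi^k)=\fo[z]/(U,\pi^k)$, we obtain
$$
s!\,(\theta U)^s\,\frac{\mathbf P}{D^tU_0}=0.
$$
Since $1-z^\omega$ is separable modulo~$p$, the element $\theta U$ is a unit
there. So $U$ divides $s!\,\mathbf P$ modulo~$\pi^k$. By \eqref{eq:form}, the
entries of $s!\,U_D\,\mathbf g$ lie in $\cF_{t+\delta}+\pi^k\cA$. This holds
for every~$k$, with $t=Ck+c_0+3$. Hence the entries of $\mathbf g$ lie in
$K^\dagger\cap\cA=\cO^\dagger$.
\end{proof}

\section{The converse for D-finite series}\label{sec:conv}

\begin{theorem}\label{thm:converse}
Let $p$ be any prime, let $Y$ be a Cantor-like product \eqref{eq:Y}, and let
$F\in\Z[[z]]$ be D-finite.
\begin{enumerate}
\item If $F$ is expressible by~$Y$, then $F$ is algebraic over~$\cO$.
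\item If $p$ is odd, then $F$ is expressible by $Y$ if, and only if,
$F\in\cO_Y$.
\end{enumerate}
\end{theorem}

We use Lemma~\ref{lem:Gal} with $R=\cO$, and we enlarge $E$ whenever this is
convenient. The group $H$ is a compact $p$-adic Lie group. Put
$\fh=\operatorname{Lie}(H)\otimes_{\Q_p}E$.

We first replace $Y$ by the block diagonal matrix with blocks $Y(z^{p^i})$,
$1\le p^i<q$. This does not change~$\cO_Y$. The lift $\phi$ of the $p$-th power
map with $\phi(z)=z^p$ commutes with the Galois action. So the elements of $H$
now have blocks $h,\phi(h),\phi^2(h),\dots$, and therefore $\fh$ embeds in
$\mathfrak{gl}_n(E)$. Let $\bH$ be the Zariski closure of $H$ in $GL_n$
over~$E$.

For the proof of the theorem, we need three auxiliary results.

\begin{lemma}\label{lem:alg}
Let $\rho$ be an algebraic representation of\/ $\bH$ of dimension~$d$. For a
suitable basis, there is a matrix $Z\in GL_d(S\cap K[Y^{\pm1}])$ with
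$h(Z)=Z\rho(h)$ for $h\in H$. It satisfies
$Z(\si Z)^{-1}\in GL_d(K\cap\cA)$. Moreover, $\bH$ is connected.
\end{lemma}

\begin{proof}
The standard representation has such a matrix, namely~$Y$. The property is
preserved by direct sums, tensor products and duals. So it suffices to show
that it passes to subrepresentations and quotients. After a change of basis in
$GL_d(\fo)$, the given invariant subspace is spanned by the first $s$ basis
vectors. After permuting the rows of~$Z$, its upper left $s\times s$ block
$Z_{11}$ is invertible over the valuation ring~$S$. With $Z_{21}$ the block
below it, $Z_{21}Z_{11}^{-1}$ is $H$-invariant. By
Corollary~\ref{cor:ind}(2), its entries lie in $K\cap\cA$. Row operations over
this ring therefore make $Z$ block triangular, and the two diagonal blocks are
the desired matrices. Since $Z(\si Z)^{-1}$ is invariant, the same corollary
gives the second assertion.

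If $\rho$ is a faithful representation of the group of components of~$\bH$,
then the entries of $Z$ have finite orbits. So they are algebraic over~$\cE$,
and hence rational. Thus $\rho$ is trivial.
\end{proof}

It follows that every open subgroup of $H$ is Zariski dense in~$\bH$, and that
$\operatorname{Lie}\bH$ is the algebraic hull of~$\fh$.

\begin{lemma}\label{lem:log}
Let $a:\fh\to E$ be a non-zero homomorphism of Lie algebras. There are an
element $\ell\in S[1/p]$ and a continuous homomorphism $\alpha:H\to E$ with
differential $a$ such that
$$
h(\ell)=\ell+\alpha(h)\quad(h\in H),\qquad \ell-\si\ell\in K^\dagger,
$$
and such that $\ell$ is not differentially algebraic over~$K^\dagger$.
\end{lemma}

\begin{proof}
We first construct $\ell$ with the two displayed properties and with
$\theta\ell\in\cM$. By Chevalley's theorem \cite[Cor.~7.9]{Bor}, a Lie algebra
and its algebraic hull have the same derived algebra. So $a$ extends to the Lie
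algebra of $\bH/[\bH,\bH]$. For $E$ large enough, this group is a product of
copies of $\mathbb G_m$ and $\mathbb G_a$. By linearity, it suffices to treat
the differential of a homomorphism $\chi$ from $\bH$ to one of these two groups.

For $\mathbb G_m$, let $Z$ be given by Lemma~\ref{lem:alg}. Some power $Z^\nu$
with $\nu\ge1$ is invariant modulo~$\pi$, hence congruent to some
$b\in K\cap\cA$. We take $\ell=\nu^{-1}\log(Z^\nu/b)$.

For $\mathbb G_a$, Lemma~\ref{lem:alg} and a change of basis give an invertible
matrix $Z$ over $K[Y^{\pm1}]$ with
$h(Z)=Z\left(\begin{smallmatrix}1&\chi(h)\\0&1\end{smallmatrix}\right)$. Its
first column is invariant, hence rational. We take $\ell=Z_{i2}/Z_{i1}$, where
$Z_{i1}\ne0$. Then $\ell-\si\ell$ is invariant, and so it is rational too.

Now suppose that $\ell$ is differentially algebraic over~$K^\dagger$. By
Corollary~\ref{cor:ind}(1), we have $\theta\ell\in K$. By partial fractions,
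$\theta\ell$ is congruent modulo $\theta K$ to a linear combination of
fractions $z/(z-\beta)$. If $|\beta|>1$, such a fraction equals
$\theta\log(1-z/\beta)$ and lies in $\theta\cE$. If $|\beta|\le1$, let
$\zeta\equiv\beta\pmod\pi$ be $0$ or a root of unity of order prime to~$p$.
Then
$$
\frac z{z-\beta}-\frac z{z-\zeta}
=\theta\log\Big(1+\frac{\zeta-\beta}{z-\zeta}\Big)\in\theta\cE.
$$
So there is $\ell_1\in\ell+\cE$ with $\theta\ell_1=\sum_{i\ge1}c_iz^i$, where
$(c_i)$ is periodic with period prime to~$p$. Thus $c_i=c_{ip^j}$ for
infinitely many~$j$. But $c_{ip^j}\to0$, because $\ell_1$ has bounded
coefficients. Hence $\ell_1$ is constant and $\ell\in\cE$. This contradicts
$a\ne0$.
\end{proof}

Let $\cD$ be the algebra of D-finite elements of $S[1/p]$. It is stable under
$H$ and~$\theta$. All conjugates of an element of $\cD$ satisfy the same
differential equation, so they span a finite-dimensional space over~$E$. Hence
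$\fh$ acts on~$\cD$. Let $\cC$ be the class of finite-dimensional $\fh$-modules
which embed in a direct sum of copies of~$\cD$. It is closed under submodules.
It is also closed under tensor products: for $V,V'\subset\cD$, the maps
$v\otimes v'\mapsto\theta^iv\cdot\theta^jv'$ are jointly injective, by
Wronski's criterion.

\begin{lemma}\label{lem:transfer}
Let $\rho:H\to GL_d(\fo)$ be a continuous representation. Let $Z\in GL_d(S)$
satisfy $h(Z)=Z\rho(h)$ and $Z(\si Z)^{-1}\in GL_d(\cO^\dagger)$. Suppose that
the $\fh$-module $E^d$ belongs to $\cC$ and has only one minimal non-zero
submodule. Then the entries of $Z$ are differentially algebraic
over~$K^\dagger$.
\end{lemma}

\begin{proof}
Having only one minimal submodule, $E^d$ embeds in $\cD$ itself. After
scaling, the images of the basis vectors form a row $\bF$ over $S\cap\cD$, with
$h(\bF)=\bF\rho(h)$ for $h$ near~$I$. Choose a vector $v$ in the minimal
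submodule such that $\bF v$ is a unit of~$S$. Choose an open normal subgroup
$H_0$ which fixes both $\bF Z^{-1}$ and the class of $\bF v$ modulo~$\pi$. We
have $S^{H_0}=\cO[w]$ with $w$ algebraic over~$K$. So there is
$y\in S^{H_0}$, algebraic over~$K$, such that
\begin{equation}\label{eq:norm}
y\,\bF v\equiv\frac1{1-z}\pmod\pi.
\end{equation}
The row $y\bF$ is D-finite, and $y\bF=\sum_iw^i\,\mathbf f_iZ$ with rows
$\mathbf f_i$ over~$\cO$, where $0\le i<[H:H_0]$.

Let $W=(h(w)^i)_{i,h}$, where $h$ runs through $H/H_0$. This Vandermonde matrix
is invertible over~$S$. The matrix $W(\si W)^{-1}$ is $H$-invariant and
algebraic over~$K$, so it is invertible over~$\cO^\dagger$. The row
$(\mathbf f_0,\mathbf f_1,\dots)(W\otimes Z)$ consists of the blocks
$h(y\bF)\rho(h)^{-1}$, which are D-finite. We apply
Proposition~\ref{prop:limit} to it and keep the block with $h=I$. This gives a
limit $\bG=\mathbf gZ$ of sections of $y\bF$, where $\mathbf g$ has entries in
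$\cO^\dagger[w]$ and $\bG$ is differentially algebraic over~$K^\dagger$.

All sections fix $1/(1-z)$. So \eqref{eq:norm} implies that $\bG v\ne0$. Since
$h(\bG)=\bG\rho(h)$ for $h\in H_0$, the space $\{x\in E^d:\bG x=0\}$ is a
submodule. It does not contain~$v$, hence it is zero. Thus the entries of $\bG$
are independent over~$E$. By Casorati's criterion, the matrix $\Gamma$ with
rows $\bG,\si\bG,\dots,\si^{d-1}\bG$ is invertible. We have
$\Gamma=\Gamma_0Z$, where the entries of $\Gamma_0$ are algebraic
over~$K^\dagger$. The differentially algebraic elements form a $\si$-stable
field, and so this field contains the entries of $Z=\Gamma_0^{-1}\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We show that $\fh$ acts trivially on every $V\in\cC$, for every choice of~$E$.

\medskip
{\sc Dimension one.}
Suppose that $\fh$ acts on a line $V\in\cC$ by $a\ne0$. Take $\ell$ from
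Lemma~\ref{lem:log}. Replacing $V$ by a tensor power, we may multiply $a$ and
$\ell$ by a power of~$p$. So we may assume that $\ell\in p^2S$. Then
Lemma~\ref{lem:transfer} applies to $Z=\exp\ell$. It makes $\ell$
differentially algebraic over $K^\dagger$, a contradiction.

Consequently, $\cC$ is closed under duals and quotients. Indeed, if $V\in\cC$
has dimension~$d$ and $V_1\subset V$ is a submodule of dimension~$s$, then
$\bigwedge^dV$ and $\bigwedge^sV_1$ are trivial. So
$V^*\cong\bigwedge^{d-1}V$, and $V/V_1$ embeds in $\bigwedge^{s+1}V$.

\medskip
{\sc Irreducible modules.}
Suppose that $V\in\cC$ is absolutely irreducible and non-trivial. The image of
$\fh$ lies in $\mathfrak{sl}(V)$, and is therefore semisimple. After enlarging
$E$, it has an absolutely simple ideal~$\mathfrak s$. As a submodule of
$V\otimes V^*$, the irreducible $\fh$-module $\mathfrak s$ belongs to~$\cC$. It
is also isomorphic to $\fh/\mathfrak k$ for an ideal~$\mathfrak k$. The
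subspaces $\mathfrak k\subset\fh$ of $\mathfrak{gl}_n(E)$ are stable under an
open subgroup of~$H$, hence under~$\bH$. So $\mathfrak s$ is an algebraic
representation of~$\bH$. Let $Z$ be the matrix given by Lemma~\ref{lem:alg}.
By Lemma~\ref{lem:transfer} and Corollary~\ref{cor:ind}(1), its entries are
rational. Thus $H$ acts trivially on $\mathfrak s$, which is absurd.

\medskip
{\sc Extensions.}
We now know that all composition factors of a module in $\cC$ are trivial. If
the module itself is not trivial, it has a two-dimensional subquotient on which
$\fh$ acts by $\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$ with
$a\ne0$. Take $\ell$ from Lemma~\ref{lem:log}. After rescaling the basis, we
may assume that $\ell\in S$. Lemma~\ref{lem:transfer}, applied to
$Z=\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$, again gives a
contradiction.

\medskip
{\sc Conclusion.}
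If $F$ is expressible, then it lies in~$S$, and so in~$\cD$. By what we have
shown, its orbit under $H$ is finite. This proves~(1).

Let $p$ be odd and $h\in H(1)$. The operator $h-1$ maps $\cO[Y]$ into
$p\,\cO[Y]$. As $F$ is expressible, we get $(h-1)^kF\in p^kS$ for all~$k$. Now
$h$ has finite order on the span of the orbit of~$F$. Let $F_\zeta$ be the
component of $F$ for the eigenvalue~$\zeta$. Then $p^{-k}(\zeta-1)^kF_\zeta$
stays bounded as $k\to\infty$. For a root of unity $\zeta\ne1$ we have
$v_p(\zeta-1)\le1/(p-1)<1$, and so $F_\zeta=0$. Therefore
$F\in S^{H(1)}=\fo\otimes_{\Z_p}\cO_Y$. Since $F$ has coefficients in~$\Z$, it
lies in~$\cO_Y$. The reverse implication in (2) is
Proposition~\ref{prop:Hensel}(1).
\end{proof}

For the basic series of \cite{KM3}, the theorem reads as follows.

\begin{corollary}
Let $p=3$. A D-finite series $F\in\Z[[z]]$ is expressible by
$\Psi(\ep z^\gamma)$ if, and only if, $F=b_0+b_1\sqrt{1+\ep z^\gamma}$, where
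$b_0$ and $b_1$ are rational modulo every power of~$3$.
\end{corollary}

\section{Ap\'ery numbers}\label{sec:Apery}

The two Ap\'ery series
$$
A^{(2)}(z)=\sum_{n,k\ge0}\binom nk^2\binom{n+k}kz^n,\qquad
A^{(3)}(z)=\sum_{n,k\ge0}\binom nk^2\binom{n+k}k^2z^n
$$
are D-finite. The conjectures of \cite{KM3} on their behaviour modulo~$9$ were
proved in \cite{KM9,RY}. In \cite{KM3} it is also suggested that the failure of
the method for these series has a deeper cause. This is indeed the case.

\begin{theorem}\label{thm:Apery}
For no prime $p$ is $A^{(2)}(z)$ or $A^{(3)}(z)$ expressible by a Cantor-like
product.
\end{theorem}

\begin{proof}
We use two classical results on modular forms, expanded in
$x=e^{2\pi i\tau}$. Let $F$ be one of the two series.

The first is due to Beukers \cite{Beu}. There is a modular function
$t\in x+x^2\Z[[x]]$ such that $F(t)$ is a modular form of weight~$\kappa$. Here
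the group is $\Gamma_1(5)$ and $\kappa=1$ for $A^{(2)}$, and it is
$\Gamma_1(6)$ and $\kappa=2$ for $A^{(3)}$.

The second is Katz's form of Igusa's theorem \cite[\S1]{Ka75}. Let $f_i$ be
finitely many modular forms of level one and weights~$k_i$, with coefficients
in~$\Z_p$. If $\sum_if_i\equiv0\pmod{p^k}$, then
$\sum_ia^{k_i}f_i\equiv0\pmod{p^k}$ for all $a\in\Z_p^\times$.

Suppose that $F$ is expressible. By Theorem~\ref{thm:converse}, it is algebraic
over~$\cE$. The substitution $z=t$ identifies $\cA$ with the analogous ring in
the variable~$x$. Let $\cE_j$ be the closure of $\Q_p(j)$, where $j$ is the
modular invariant, and let $\eta^{24}$ be the discriminant form. Both $t$ and
$F(t)^{12}/\eta^{24\kappa}$ are algebraic over $\Q(j)$. The finite extension
$\cE_j(t)$ is complete, so it contains~$\cE$. It follows that $\eta^{24}$ is
algebraic over~$\cE_j$, say
$$
\sum_{i=0}^dc_i\,\eta^{24i}=0,
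$$
where the $c_i\in\cE_j$ are integral and one of them is a unit.

Given~$k$, replace the $c_i$ modulo~$p^k$ by rational functions of~$j$. Clear
denominators, and multiply by $\eta^{24J}$ with $J$ large. We obtain modular
forms $f_i$ of weights $12(i+J)$, not all zero modulo~$p$, with
$\sum_if_i\equiv0\pmod{p^k}$. Katz's theorem yields
$$
\sum_{i=0}^d(1+p)^{12i\nu}f_i\equiv0\pmod{p^k},\qquad\nu=0,1,\dots,d.
$$
The determinant of this system is non-zero and independent of~$k$. For large
$k$, it follows that all $f_i$ vanish modulo~$p$, a contradiction.
\end{proof}

\begin{remark}
It is essential that one product is required to serve for all powers of~$p$.
By the Dwork congruences \cite{MV}, the quotient $F(z)/F(z^p)$ is rational
modulo every~$p^k$. So each single modulus is served by some product. Even
$\Psi$ serves for a while. Gessel's congruence \cite[Theorem~3(iii)]{Ges} says
that $A^{(3)}(z)\equiv\prod_j(1+5z^{3^j}+z^{2\cdot3^j})\pmod9$. Since
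$1+5z+z^2\equiv(1+z)^5/(1+z^3)\pmod9$, this gives
$$
A^{(3)}(z)\equiv(1+z)\,\Psi^4(z)\pmod9.
$$
\end{remark}

\end{document}
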